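\documentclass[12pt]{amsart}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bs}{\setminus}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of shift equivalence for filtration pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Franks and
Richeson that any two filtration pairs for an isolated invariant set
have shift equivalent pointed space maps.  We write the connecting map
of Robbin and Salamon as a product of powers of three maps, and obtain
the identities of a shift equivalence from one rule for exchanging
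factors.  We also recover the canonical choice of connecting maps, and
observe that the proof applies unchanged to index pairs.
\end{abstract}

\maketitle

\section{Introduction}

To describe a map $f$ near an isolated invariant set $S$, one surrounds
$S$ by a compact pair $(N,L)$ and considers the map induced on $N/L$.
There are many such pairs, so any version of Conley's theory \cite{C}
must say what the induced maps have in common.  Franks and Richeson
showed that for filtration pairs they are all shift equivalent
\cite[Theorem 4.3]{FR}.  Their proof passes through a chain of
auxiliary pairs.  A more direct route uses an explicit formula of Robbin
and Salamon \cite{RS}; see also \cite{Sz}, \cite{We} and \cite{Mo}.  On
that route the work lies in checking that the formula is continuous and
satisfies the required identities.  In this paper we reduce each of
these checks to a few lines.

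We begin with the definitions and two routine facts: a long orbit
segment in an isolating neighborhood has its midpoint near $S$, and the
map induced on $N/L$ is continuous.  We include their proofs, so that
the argument depends on no outside result.

Next we prove the theorem.  To a set $A$ we attach the map which follows
$f$ within $A$ and sends everything else to a base point.  Given pairs
$(N,L)$ and $(N',L')$, let $F$, $G$ and $H$ be the maps attached to
$N\bs L$, to $N'\bs L'$ and to the intersection of these two sets.  For
large $n$ the shift equivalence is
\[
r=G^nH^nF^n,\qquad s=F^nH^nG^n.
\]
The point is that a product of $F$'s and $H$'s depends only on its
length and on the $n$ factors at each end, and likewise for $G$'s and
$H$'s.  This makes each identity a one-line computation.  For
continuity, we cover $N/L$ by two open sets, with $r=G^{2n}F^n$ on one
and $r$ constant on the other.  We then recover the canonical family of
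maps in \cite[Proposition 4.7]{FR}.

Lastly, we extend the result to index pairs and compare the proof with
the earlier ones.  The maps $r$ and $s$ are those of Robbin and Salamon.
Our contribution is the shorter verification.

\section{Isolated Invariant Sets}

Throughout, $X$ is a locally compact metric space and $f:U\to X$ is a
continuous map defined on an open set $U\subset X$.  An {\em orbit
segment} is a sequence of points in which each is carried to the next by
$f$.

\begin{defn}
For $A\subset U$, let $\Inv^n A$ be the set of midpoints $x_0$ of orbit
segments $x_{-n},\dots,x_n$ lying in $A$.  Define $\Inv A$ in the same
way using sequences indexed by $\Z$.  A compact set $K\subset U$ is an
{\em isolating neighborhood} of $S$ if $S=\Inv K\subset\Int K$.  A set
$S$ which has one is an {\em isolated invariant set}.
\end{defn}

The following fact is standard; compare \cite[Proposition 2.2]{FR}.

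\begin{prop}\label{midpoint}
Let $K\subset U$ be compact.  Then each $\Inv^n K$ is compact, and every
neighborhood of $\Inv K$ contains $\Inv^n K$ for all large $n$.
\end{prop}

\begin{proof}
The sets
\[
E_n=\{(x_i)\in K^{\Z}: f(x_i)=x_{i+1}\text{ for }-n\le i<n\}
\]
are compact and decrease with $n$.  The projection $\pi:(x_i)\mapsto
x_0$ maps $E_n$ onto $\Inv^n K$ and $\bigcap_n E_n$ onto $\Inv K$.  If
$V$ is an open set containing $\Inv K$, the compact sets
$E_n\bs\pi^{-1}(V)$ have empty intersection, so they are eventually
empty.
\end{proof}

\section{Filtration Pairs}

\begin{defn}[\cite{FR}]\label{filpair}
Let $L\subset N$ be compact subsets of $U$, each equal to the closure of
its interior.  We call $P=(N,L)$ a {\em filtration pair} for $S$ if
\begin{enumerate}
\item $\cl(N\bs L)$ is an isolating neighborhood of $S$,
\item $L$ is a neighborhood in $N$ of the exit set
$N^-=\{x\in N:f(x)\notin\Int N\}$, and
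\item $f(L)$ does not meet $\cl(N\bs L)$.
\end{enumerate}
\end{defn}

It is convenient to have all induced maps act on a single set.  Adjoin a
point $*$ to $X$, and for any $A\subset U$ define a self-map of the set
$X\cup\{*\}$ by
\[
f_A(x)=\begin{cases}
f(x)&\text{if $x\in A$ and $f(x)\in A$,}\\
*&\text{otherwise.}
\end{cases}
\]
Such maps are used systematically in \cite{Mo}.  We write composition as
a product, and put $x_i=f^i(x)$ when this is defined.  Thus
$f_{A_m}\cdots f_{A_1}$ sends $x$ to $x_m$ if $x_{i-1},x_i\in A_i$ for
$1\le i\le m$, and to $*$ otherwise.

Let $P=(N,L)$ be a filtration pair and put $A=N\bs L$.  We identify the
pointed space $N_L=N/L$ with $A\cup\{*\}$; if $L$ is empty, $*$ is an
isolated point.  Since $L$ is closed, $A$ is open in $N_L$ and has there
its topology as a subspace of $X$.  Compact subsets of $A$ are closed in
$N_L$.  The {\em pointed space map} $f_P:N_L\to N_L$ is the restriction
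of $f_A$.

The next proposition collects what we need about filtration pairs.  Its
second assertion is part of \cite[Theorem 3.8]{FR}.

\begin{prop}\label{pair}
If $P=(N,L)$ is a filtration pair for $S$, then $N\bs L$ is a
neighborhood of $S$ and $f_P$ is continuous.
\end{prop}

\begin{proof}
Let $K=\cl(N\bs L)$.  Since $f(S)\subset S\subset\Int K$, condition (3)
shows that $S$ lies in the open set $(\Int N)\bs L$.

Let $q:N\to N_L$ be the quotient map.  It suffices to show that $f_Pq$
is continuous.  By (2) and (3), $N^-\subset L\subset N\bs f^{-1}(K)$, so
the relatively open sets $N\bs f^{-1}(K)$ and $N\bs N^-$ cover $N$.  On
the first, $f_Pq$ is constantly $*$.  On the second it equals $qf$,
because $f(L)\cap N\subset L$ by (3).
\end{proof}

\section{Shift equivalence}

Continuous pointed maps $F:Y\to Y$ and $G:Z\to Z$ are {\em shift
equivalent} with {\em lag} $m$ if there are continuous pointed maps
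$r:Y\to Z$ and $s:Z\to Y$ such that
\[
Gr=rF,\qquad Fs=sG,\qquad sr=F^m,\qquad rs=G^m.
\]
The notion is due to Williams \cite{W}.  We will deduce all four
identities from the following rule.

\begin{lem}\label{exchange}
Suppose $\Inv^n A\subset C\subset A$.  Then a product of $m$ factors,
each equal to $f_A$ or $f_C$, depends only on $m$ and on its first $n$
and last $n$ factors.
\end{lem}

\begin{proof}
Let $w$ and $w'$ be two such products which agree in those factors.  If
$w(x)\ne *$ then $x_0,\dots,x_m\in A$, and so
$x_n,\dots,x_{m-n}\in\Inv^nA\subset C$.  The middle factors see only
these points, and $f_A$ and $f_C$ both carry each of them to the next.
Hence $w'(x)=w(x)$.  By symmetry the same holds if $w'(x)\ne *$, so
$w=w'$.
\end{proof}

\begin{thm}\label{main}
Any two filtration pairs $P=(N,L)$ and $P'=(N',L')$ for $S$ have shift
equivalent pointed space maps $f_P$ and $f_{P'}$.
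\end{thm}

\begin{proof}
Put $A=N\bs L$ and $B=N'\bs L'$.  Both sets are neighborhoods of
$S=\Inv(\cl A)=\Inv(\cl B)$, so Proposition~\ref{midpoint} gives
$n\ge1$ with
\begin{equation}\label{adm}
\Inv^n(\cl A)\subset B\qquad\text{and}\qquad\Inv^n(\cl B)\subset A.
\end{equation}
Let $F=f_A$, $G=f_B$ and $H=f_{A\cap B}$, and define
\[
r=G^nH^nF^n:N_L\to N'_{L'},\qquad s=F^nH^nG^n:N'_{L'}\to N_L.
\]
By \eqref{adm}, Lemma~\ref{exchange} applies to any block of $F$'s and
$H$'s, and to any block of $G$'s and $H$'s.  Therefore
\begin{gather*}
Gr=G^{n+1}H^nF^n=G^nH^{n+1}F^n=G^nH^nF^{n+1}=rF,\\
sr=F^n(H^nG^{2n}H^n)F^n=F^nH^{4n}F^n=F^{6n}.
\end{gather*}

To see that $r$ is continuous, let $W=\Inv^n(\cl B)$, a compact subset
of $A$.  Since $F$ is continuous on $N_L$, the sets
\[
V_1=\{x\in N_L:F^{2n}(x)\ne *\},\qquad
V_2=\{x\in N_L:F^{2n}(x)\notin W\}
\]
are open.  They cover $N_L$ because $*\notin W$.

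If $x\in V_1$ then $x_0,\dots,x_{2n}\in A$, so $x_n\in A\cap B$ and
$H^n(x_n)=G^n(x_n)$.  Thus $r=G^{2n}F^n$ on $V_1$.  This is continuous,
since $F^n$ maps $V_1$ into $A\cap B$, which has the same topology in
$N_L$ as in $N'_{L'}$.

If $r(x)\ne *$ then $x_0,\dots,x_{2n}\in A$ and $x_n,\dots,x_{3n}\in B$,
so $F^{2n}(x)=x_{2n}\in W$.  Thus $r$ is constantly $*$ on $V_2$.

Interchanging $P$ and $P'$ shows that $s$ is continuous, that $Fs=sG$,
and that $rs=G^{6n}$.
\end{proof}

Each of $r$ and $s$ sends a point either to its image under $f^{3n}$ or
to $*$.  So this shift equivalence is {\em standard} in the sense of
\cite[Definition 4.4]{FR}.  Passing to homotopy classes, we see that the
discrete homotopy Conley index of \cite{FR} does not depend on the
filtration pair.

The only choice made in the proof was that of $n$.  Removing it gives
the canonical maps of \cite[Proposition 4.7]{FR}.  The next result is
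not needed for Theorem~\ref{main}.  Its proof is the usual comparison of
orbit segments, as in \cite[Theorem 6.3]{RS} and
\cite[Theorem 3.9]{Mo}.

\begin{prop}\label{canon}
To filtration pairs $P,P'$ for $S$ one can assign, without choices, an
integer $M(P,P')\ge0$ and continuous pointed maps
$r^k_{P'P}:N_L\to N'_{L'}$ for $k\ge M(P,P')$, so that
\begin{enumerate}
\item $M(P,P')=M(P',P)$,
\item $r^k_{PP}=f_P^k$,
\item $M(P,P'')\le M(P,P')+M(P',P'')$, and
\item $r^l_{P''P'}\,r^k_{P'P}=r^{k+l}_{P''P}$ whenever $k\ge M(P,P')$
and $l\ge M(P',P'')$.
\end{enumerate}
Moreover $r^k_{P'P}$ and $r^l_{PP'}$ form a standard shift equivalence
of lag $k+l$.
\end{prop}

\begin{proof}
Call $n\ge1$ {\em admissible} for $P,P'$ if \eqref{adm} holds, and let
$M(P,P')$ be three times the least admissible integer.  For admissible
$n$ and $k\ge3n$ put
\[
r^k_{P'P}=G^nH^{k-2n}F^n.
\]
Lemma~\ref{exchange}, applied with the least admissible integer, shows
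that this does not depend on $n$.  The lemma also gives
$r^k_{P'P}=rF^{k-3n}$, from which continuity and the last assertion
follow.  Properties (1) and (2) are immediate.

Let $a$ and $b$ be the least admissible integers for $P,P'$ and for
$P',P''$, and put $D=N''\bs L''$.  Then
\[
\Inv^{a+b}(\cl A)\subset\Inv^b\big(\Inv^a(\cl A)\big)
\subset\Inv^bB\subset D,
\]
and similarly $\Inv^{a+b}(\cl D)\subset A$.  So $a+b$ is admissible for
$P,P''$, which proves (3).

For (4), put $m=k+l$ and write $x[i,j]=\{x_i,\dots,x_j\}$.  Each side
sends $x$ to $x_m$ or to $*$.  The left side gives $x_m$ exactly when
\begin{equation}\label{left}
x[0,k-a]\subset A,\qquad x[a,m-b]\subset B,\qquad x[k+b,m]\subset D,
\end{equation}
and the right side does so exactly when
\begin{equation}\label{right}
x[0,m-a-b]\subset A,\qquad x[a+b,m]\subset D.
\end{equation}
The middle inclusion of \eqref{left} implies $x[2a,m-a-b]\subset A$ and
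$x[a+b,m-2b]\subset D$.  As $k\ge3a$ and $l\ge3b$, these combine with
the outer inclusions to give \eqref{right}.  Conversely, \eqref{right}
contains the outer inclusions of \eqref{left}, and it implies that
$x[a,m-2a-b]$ and $x[a+2b,m-b]$ lie in $B$.  These two ranges overlap
because $m\ge3a+3b$, which gives the middle inclusion.
\end{proof}

\section{Index pairs and earlier proofs}

Following Robbin and Salamon \cite{RS}, call a compact pair $P=(N,L)$ in
$U$ an {\em index pair} for $S$ if
$S=\Inv\cl(N\bs L)\subset\Int(N\bs L)$ and $f_P$ is continuous.  By
Proposition~\ref{pair}, every filtration pair is an index pair.

\begin{prop}
Theorem~\ref{main} and Proposition~\ref{canon} hold for index pairs.
\end{prop}

\begin{proof}
Their proofs use only the properties which define an index pair.
\end{proof}

We finish by recording what has been borrowed and what has been saved.

The proof in \cite{FR} builds a third filtration pair near $S$, using
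$\varepsilon$-chains and isolating blocks.  It joins this pair to the
given ones through further pairs, by means of two special cases which
are proved separately.  Here no pair is constructed, and no existence
theorem is used.  Intersecting two pairs is a familiar device (see, for
example, \cite[Lemma 5.8]{BMW}), but we never need to know that
$A\cap B$ comes from a pair, or that $H$ is continuous.

The choice of $n$ and the map $r$ come from \cite[Theorem 6.3]{RS},
which has a precursor for flows in \cite[Lemma 4.7]{Sa}.  In these
constructions $r$ is defined by conditions on orbit segments:
$r(x)=x_{3n}$ if $x[0,2n]\subset A$ and $x[n,3n]\subset B$, and $r(x)=*$
otherwise.  Szymczak \cite{Sz} obtained the invariance theorem for
non-invertible maps in categorical form.  Weilandt
\cite[Theorem 3.4]{We} explains how the argument of \cite{RS} extends to
such maps.  In his account, continuity rests on a separate criterion for
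the continuity of index maps, followed by an examination of five cases.
The cover $\{V_1,V_2\}$ replaces both.

The closest earlier treatment is Morita's \cite{Mo}, which allows more
general sets than ours.  He derives the identities from a general
composition law, proved by comparing the domains of partial maps
\cite[Theorem 3.9]{Mo}.  Lemma~\ref{exchange} makes that law unnecessary
for Theorem~\ref{main}.  He obtains continuity by showing that $r$ is
proper and has open domain, and then passing to one-point
compactifications \cite[Theorem 4.5]{Mo}.  Our argument on $V_1$
corresponds to his proof of openness, and the factorization $G^{2n}F^n$
occurs in his proof of properness.  That proof is replaced here by the
single observation that $r(x)\ne *$ forces $F^{2n}(x)$ into the compact
set $W$.

\end{document}
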